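\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}

\title{A Short Proof for Low-Memory Online Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh and Stoeckl showed that a simple $n$-vertex graph of maximum degree
$\Delta$, whose edges arrive in adversarial order, can be edge-colored online
with $O(\Delta)$ colors and $O(n\sqrt{\Delta\log n})$ bits of memory. We give a
short, elementary proof of this theorem. Small palettes sit at the points of a
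finite plane, each vertex sweeps through a random family of parallel lines, and
an edge is colored greedily from the palette where the lines of its endpoints
cross. A vertex never returns to a line, so it can forget the colors it used
there. The only probabilistic step is a union bound over binomial tails. The
algorithm needs $O(n\log\Delta)$ random bits and no random oracle. Other
settings of its parameters give $(2+\eps)\Delta$ colors in the same space for
any fixed $\eps>0$, or $O(\Delta t)$ colors in $\tO(n\sqrt{\Delta/t})$ space.
\end{abstract}

\section{Introduction}

An edge coloring of a graph is proper if the edges at each vertex all have
different colors. A simple graph of maximum degree $\Delta$ needs at least
$\Delta$ colors, and by Vizing's theorem \cite{Viz64} at most $\Delta+1$. In the
\emph{online} problem, the edges appear one at a time, and each must receive its
final color before the next appears. The greedy algorithm does this with
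$2\Delta-1$ colors, by giving each edge the first color missing at both
endpoints. To do so it records the colors used at every vertex, which takes
$\Theta(n\Delta)$ bits.

Ghosh and Stoeckl \cite{GS24} proved that about $\sqrt{\Delta}$ bits per vertex
are enough, if we allow randomization and a constant factor more colors. Their
analysis follows a random coloring process in which each choice affects the
options of later edges. We show that the theorem can be proved without following
any such process. The graph can be split, online, into subgraphs of small degree
in such a way that each vertex deals with only a few of them at a time. It then
suffices to run the greedy algorithm on each subgraph.

\subsection{Our Results and Contributions}

Our contribution is a new proof of the main theorem of \cite{GS24} (Theorem~1.1
in the arXiv version), with the bounds of its formal statement and with less
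randomness. Table~\ref{table:online} compares the guarantees.

\begin{table}[h]
\centering
\begin{tabular}{c c c l}
\toprule
Colors & Space (bits) & Random bits & Reference\\
\midrule
$2\Delta-1$ & $O(n\Delta)$ & none & Greedy\\
$O(\Delta t)$ & $\tO(n\Delta/t)$ & none & \cite{ASZ22}\\
$O(\Delta)$ & $O(n\sqrt{\Delta\log n})$ & $\tO(n\sqrt{\Delta})$, from an oracle & \cite{GS24}\\
\midrule
$O(\Delta)$ & $O(n\sqrt{\Delta\log n})$ & $O(n\log\Delta)$, stored & Theorem~\ref{thm:main}\\
$(2+\eps)\Delta$ & $O(\eps^{-2}n\sqrt{\Delta\log n})$ & $O(n\log\Delta)$, stored & Corollary~\ref{cor:two}\\
$O(\Delta t)$ & $\tO(n\sqrt{\Delta/t})$ & $\tO(n)$, stored & Corollary~\ref{cor:tradeoff}\\
\bottomrule
\end{tabular}
\caption{Online edge coloring of simple graphs under edge arrivals. Here
$0<\eps\le1$ and $1\le t\le\Delta$. The randomized algorithms fail with
probability $1/\mathrm{poly}(n)$.}
\label{table:online}
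\end{table}

\begin{theorem}[Formalized in Theorem~\ref{thm:formal}]\label{thm:main}
With high probability, the edges of a simple graph arriving in adversarial order
can be colored online with $O(\Delta)$ colors and $O(n\sqrt{\Delta\log n})$ bits
of memory, random bits included.
\end{theorem}

The proof is in Section~\ref{sec:main}. Changing the parameters gives the last
two rows of the table (Section~\ref{sec:params}). The theorems of \cite{GS24} on
deterministic algorithms, multigraphs and vertex arrivals are separate results,
which we do not revisit.

\mypar{The idea} Suppose first that the graph is bipartite. Fill a $q\times q$
grid with disjoint palettes of $O(\log n)$ colors each, where
$q\approx\sqrt{\Delta/\log n}$. Each left vertex starts on a random row and
moves cyclically to the next row after every $\Delta/q$ of its edges. Right
vertices do the same with columns. An edge is colored greedily in the cell where
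the row and column of its endpoints cross. While a vertex stays on one row, its
edges fall into independent random cells of that row, about $\log n$ to a cell,
so the palettes are large enough. The vertex never comes back to a row, so it
only has to remember the $O(q\log n)$ colors of the current one.

A general graph needs more than two directions, and a finite plane supplies
them. Each vertex picks a random slope and sweeps the lines of that slope. The
few edges whose endpoints pick the same slope share one extra palette.

\subsection{Related Work}

\mypar{Online model} Bar-Noy, Motwani, and Naor \cite{BMN92} showed that the
greedy algorithm uses the optimal number of colors when $\Delta$ is small. With
unrestricted memory and $\Delta=\omega(\log n)$, Blikstad, Svensson, Vintan, and
Wajc \cite{BSVW24} achieve $(1+o(1))\Delta$ colors. Ansari, Saneian, and
Zarrabi-Zadeh \cite{ASZ22} gave a deterministic online algorithm that saves a
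factor $t$ in space at the cost of a factor $t$ in colors.

The closest work is \cite{GS24}, which to our knowledge contains the only
earlier proof of Theorem~\ref{thm:main}. There, each vertex has an almost
$s$-wise independent permutation of the colors, for
$s=\Theta(\sqrt{\Delta\log n})$, built using a mixing bound for the Thorp
shuffle \cite{Mor13}. The vertex reads its permutation in blocks of $s$ colors,
and an edge takes a random free color common to the current blocks of its
endpoints. The analysis bounds the pairwise and triple intersections of blocks
using negative association, and then runs an induction along the stream with a
martingale inequality.

From \cite{GS24} we take the plan of remembering one block of colors per vertex
and replacing it on a schedule set by the degree. The difference is that our
blocks are lines. As a result, the sets of colors offered to two edges are
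either equal or disjoint, and which edges compete does not depend on any color
choice. This is what removes the triple intersections, the induction, the
martingale and the pseudorandom permutations.

\mypar{W-streaming model} In this weaker model, an algorithm may hold an edge
back and output its color later. Behnezhad et al.\ \cite{BDH19} obtained
$O(\Delta^2)$ colors in $\tO(n)$ space by coloring each edge of a bipartite
graph with the pair of degree counters of its endpoints. Charikar and Liu
\cite{CL21} combined this with a random split into subgraphs with disjoint
palettes. Saneian and Behnezhad \cite{SB24}, independently of \cite{GS24},
obtained $O(\Delta)$ colors in $\tO(n\sqrt\Delta)$ space. They reduce to
bipartite graphs, buffer edges into batches, and color the batches using
matchings in random graphs. In $\tO(n)$ space, $\tO(\Delta^{1.5})$ colors were
achieved in \cite{SB24,CMZ24}, and $\tO(\Delta^{4/3+\eps})$ by Chechik, Chen,
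and Zhang \cite{CCZ25}. These last three papers delay their output, so they do
not give Theorem~\ref{thm:main}.

Two ingredients of our algorithm come from this line of work. Adding a random
shift to a counter that depends only on the stream is a device of
\cite{SB24,CMZ24}. A table of colors indexed by counters of the two endpoints is
used in \cite{SB24,CCZ25}; see the technical overview of \cite{CCZ25}. The facts
we need about random lines are the familiar ones behind universal hashing
\cite{CW79}.

\section{Preliminaries}

\subsection{Notation}

We write $\log$ for $\log_2$ and $[k]$ for $\{1,\dots,k\}$, and $\tO(\cdot)$
suppresses factors polylogarithmic in $n$. The input is a simple graph on a
vertex set $V$ of size $n$, with all degrees at most $\Delta$, where
$1\le\Delta<n$. For a failure probability $\delta\in(0,1)$, we put
\[
  \lambda:=\lceil\log(n/\delta)\rceil .
\]
A binomial variable with $m$ trials and success probability $p$ is denoted
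$\Bin(m,p)$. A union bound over sets of $k$ trials gives
\begin{equation}\label{eq:tail}
  \Pr[\Bin(m,p)\ge k]\le\binom{m}{k}p^k\le\Big(\frac{emp}{k}\Big)^k\le2^{-k}
  \qquad\text{for every positive integer } k\ge6mp .
\end{equation}

\subsection{Basic Definitions}

Let $\FF=\{\alpha_0,\dots,\alpha_{q-1}\}$ be the field with $q$ elements. A
\emph{line of slope $a$} is a set $\{(x,ax+b):x\in\FF\}\subseteq\FF^2$, where
$a,b\in\FF$. The $q$ lines of a given slope partition $\FF^2$, and two lines of
different slopes have exactly one common point.

\subsection{Models}

We work in the model of the theorem being reproved. The algorithm knows $V$ and
$\Delta$ at the start. The adversary fixes the graph and the order of its edges
without seeing the random bits. On each edge, the algorithm either returns a
color at once or aborts. Space counts every bit kept in memory, including stored
random bits.

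\section{Edge coloring on edge arrival streams}\label{sec:main}

The algorithm has three integer parameters: a power of two $q\ge2$, a phase
length $m$ with $qm\ge\Delta$, and a load bound $L\ge1$.

\mypar{Phases and lines} Cut the edges at a vertex $v$, in order of arrival,
into consecutive groups of $m$; the last group may be shorter. These are the
\emph{phases} of $v$, numbered from $0$ to at most $q-1$. Each vertex $v$ draws
$a_v,b_v\in\FF$ uniformly and independently. Its line during phase $i$ is
\[
  \ell_{v,i}:=\{(x,\;a_vx+b_v+\alpha_i):x\in\FF\}.
\]
The lines $\ell_{v,0},\dots,\ell_{v,q-1}$ are pairwise disjoint.

\mypar{Sites and palettes} Suppose that the edge $\{u,v\}$ lies in phase $j$ of
$u$ and phase $i$ of $v$. Its \emph{site} is the common point of $\ell_{u,j}$
and $\ell_{v,i}$ if $a_u\ne a_v$, and is the symbol $\infty$ if $a_u=a_v$. The
sites have disjoint palettes
\[
  K_z:=\{z\}\times[2L]\quad(z\in\FF^2),\qquad K_\infty:=\{\infty\}\times[2qL],
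\]
which contain $2Lq(q+1)$ colors in total. Algorithm~\ref{alg:lines} colors each
edge greedily from the palette of its site.

\begin{algorithm}[htb]
\caption{Online edge coloring by crossing lines}\label{alg:lines}
\begin{algorithmic}[1]
\Statex \underline{\textbf{Initialize}:}
\For{$v\in V$}
  \State Draw $a_v,b_v\in\FF$; set $d_v\gets0$ and $U_v\gets\emptyset$
\EndFor
\Statex
\Statex \underline{\textbf{Process}(edge $\{u,v\}$) $\rightarrow$ \textbf{color}}
\State $z\gets$ the site of $\{u,v\}$
  \Comment{its phases are $\lfloor d_u/m\rfloor$ and $\lfloor d_v/m\rfloor$}
\State \textbf{if} $K_z\subseteq U_u\cup U_v$ \textbf{then} abort
\State $c\gets$ the first color of $K_z\setminus(U_u\cup U_v)$
\For{$w\in\{u,v\}$}
  \State $U_w\gets U_w\cup\{c\}$ and $d_w\gets d_w+1$
  \State \textbf{if} $m$ divides $d_w$ \textbf{then} $U_w\gets U_w\cap K_\infty$
    \Comment{forget the finished line}
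\EndFor
\State \textbf{return} $c$
\end{algorithmic}
\end{algorithm}

For $x\in\FF$, let $N(v,i,x)$ be the number of edges in phase $i$ of $v$ whose
site is the point of $\ell_{v,i}$ with first coordinate $x$. Let $N(v,i,\infty)$
be the number whose site is $\infty$. We call these $nq(q+1)$ numbers the
\emph{loads}. They are determined by the stream and the pairs $(a_v,b_v)$,
whether or not the algorithm aborts.

\begin{lemma}\label{lem:greedy}
Algorithm~\ref{alg:lines} never gives two adjacent edges the same color, and it
does not abort if every load is at most $L$. Each set $U_v$ can be stored in
$4qL$ bits.
\end{lemma}

\begin{proof}
A point $z\in\FF^2$ lies on only one line of $v$. Hence all edges at $v$ with
site $z$ belong to a single phase of $v$, and none of their colors is removed
from $U_v$ until that phase is over. Colors of $K_\infty$ are never removed. So
when an edge at $v$ with site $z$ arrives, finite or not, $U_v\cap K_z$ is
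exactly the set of colors of the earlier edges at $v$ with site $z$. The new
edge avoids these colors, and edges with other sites use other palettes. Thus
the coloring is proper.

If every load is at most $L$, then a vertex has at most $L$ edges with any one
finite site, and at most $qL$ edges with site $\infty$. Each endpoint of an
arriving edge therefore rules out less than half of the palette, and a color
remains.

Finally, $U_v$ only contains colors of $K_\infty$ and of the $q$ palettes on the
current line of $v$. We store it as a bit vector of length $2qL+q\cdot2L$,
indexing the points of the line by their first coordinate.
\end{proof}

\begin{lemma}\label{lem:load}
Every load is stochastically dominated by $\Bin(m,1/q)$.
\end{lemma}

\begin{proof}
Fix $v$, $i$ and $x$, and condition on $(a_v,b_v)$. Consider an edge $\{u,v\}$
in phase $i$ of $v$, and let $j$ be its phase at $u$. The stream is fixed, so
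neither the set of these edges nor the numbers $j$ are random. The edge can
count towards $N(v,i,x)$ only if
\[
  a_ux+b_u+\alpha_j=a_vx+b_v+\alpha_i\quad(\text{for }x\in\FF),
  \qquad\text{or}\qquad a_u=a_v\quad(\text{for }x=\infty).
\]
In either case the event has probability $1/q$ and depends only on $(a_u,b_u)$.
The phase has at most $m$ edges. Since the graph is simple, they lead to
distinct vertices $u\ne v$, so their events are independent.
\end{proof}

It remains to choose the parameters.

\begin{theorem}[Formal version of Theorem~\ref{thm:main}]\label{thm:formal}
For every $\delta\in(0,1)$, there is a randomized online algorithm for edge
arrival streams of simple graphs that uses at most $72\Delta$ colors and
$O(n\sqrt{\Delta\log(n/\delta)})$ bits of space. This space includes its
$O(n\log\Delta)$ random bits. It never gives adjacent edges the same color, and
on each stream it aborts with probability at most $\delta$.
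\end{theorem}

\begin{proof}
If $\Delta\le\lambda$, run the greedy algorithm, which takes
$O(n\Delta)=O(n\sqrt{\Delta\lambda})$ bits. Otherwise, let $q$ be the least
power of two with $q^2\lambda\ge\Delta$, so that $q\ge2$ and
$q^2\lambda<4\Delta$. Run Algorithm~\ref{alg:lines} with
\[
  m=q\lambda,\qquad L=6\lambda .
\]
The number of colors is $2Lq(q+1)\le18q^2\lambda<72\Delta$. By
Lemma~\ref{lem:greedy}, the coloring is proper and each $U_v$ takes
$24q\lambda<48\sqrt{\Delta\lambda}$ bits. The values $a_v,b_v,d_v$ take a
further $O(\log\Delta)$ bits per vertex.

By Lemma~\ref{lem:load} and \eqref{eq:tail}, a given load exceeds $L$ with
probability at most $2^{-6\lambda}\le(\delta/n)^6$. There are $nq(q+1)<6n^2$
loads. By Lemma~\ref{lem:greedy} and a union bound, the algorithm aborts with
probability at most $6n^2(\delta/n)^6\le\delta$.
\end{proof}

Taking $\delta=1/\mathrm{poly}(n)$ gives Theorem~\ref{thm:main}.

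\section{Other choices of parameters}\label{sec:params}

This section is not needed for the main theorem. We first shrink the palettes
until the number of colors is close to that of the greedy algorithm.

\begin{corollary}\label{cor:two}
For every $\eps\in(0,1]$, Theorem~\ref{thm:formal} holds with at most
$(2+\eps)\Delta$ colors and $O(\eps^{-2}n\sqrt{\Delta\log(n/\delta)})$ bits of
space.
\end{corollary}

\begin{proof}
Put $\eta=\eps/16$. If $\Delta<36\lambda/\eta^4$, the greedy algorithm meets the
bounds. Otherwise, let $q$ be the largest power of two that is at most
$\frac{\eta}{3}\sqrt{\Delta/\lambda}$, so that $q>1/\eta$. Set
\[
  \mu=\lceil\Delta/q^2\rceil\ge9\lambda/\eta^2,\qquad m=q\mu,\qquad
  L=\lceil(1+\eta)\mu\rceil\le(1+2\eta)\mu .
\]
A binomial variable of mean $\mu$ exceeds $(1+\eta)\mu$ with probability at most
$e^{-\eta^2\mu/3}$, by the Chernoff bound, and this is at most $(\delta/n)^3$.
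There are at most $n^2$ loads, so Lemmas~\ref{lem:greedy} and~\ref{lem:load}
bound the probability of aborting by $\delta$. Since
$q^2\mu\le\Delta+q^2\le(1+\eta)\Delta$, the number of colors is
\[
  2Lq^2(1+1/q)\le2(1+2\eta)(1+\eta)^2\Delta\le2(1+8\eta)\Delta=(2+\eps)\Delta .
\]
Each $U_v$ takes $4qL=O(\Delta/q)=O(\sqrt{\Delta\lambda}/\eta)$ bits.
\end{proof}

A larger plane trades colors for space. Ghosh and Stoeckl derive such a tradeoff
from their deterministic algorithm, which also handles multigraphs but needs
advice and uses $O(\Delta t\log^2\Delta)$ colors. For randomized algorithms on
simple graphs, it follows directly from the two lemmas.

\begin{corollary}\label{cor:tradeoff}
For $1\le t\le\Delta$, there is a randomized online algorithm for edge arrival
streams of simple graphs that uses at most $72\Delta t$ colors and
$O\big(n(\sqrt{\Delta\lambda/t}+\lambda)\log n\big)$ bits of space, and fails
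with probability at most $\delta$.
\end{corollary}

\begin{proof}
If $\Delta t\le\lambda$, use the greedy algorithm. Otherwise, let $q$ be the
least power of two with $q^2\lambda\ge\Delta t$, and set
$m=\lceil\Delta/q\rceil\le q\lambda$ and $L=6\lambda$. As in
Theorem~\ref{thm:formal}, there are fewer than $72\Delta t$ colors, and each of
the at most $6n^3$ loads exceeds $L$ with probability at most $(\delta/n)^6$.

Store $U_v$ as a list of colors, each taking $O(\log n)$ bits. At most $m$ of
them lie outside $K_\infty$. The others come from neighbors $u$ with $a_u=a_v$,
whose number is dominated by $\Bin(\Delta,1/q)$. By \eqref{eq:tail}, this number
exceeds $6(m+\lambda)$ with probability at most $(\delta/n)^6$. We therefore
also abort if a list grows beyond $7m+6\lambda$ entries. The total probability
of aborting is at most $(6n^3+n)(\delta/n)^6\le\delta$, and the space bound
follows from $m\le\sqrt{\Delta\lambda/t}+1$.
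\end{proof}

\section{Regarding implementation}

We took $q$ to be a power of two so that a uniform field element costs exactly
$\log q$ random bits. The field is specified by an irreducible binary polynomial
of degree $\log q$, which exhaustive search finds in $O(\log q)$ space. If
$a_u\ne a_v$, an edge in phase $j$ of $u$ and phase $i$ of $v$ has its site at
first coordinate
\[
  x=\frac{(b_v+\alpha_i)-(b_u+\alpha_j)}{a_u-a_v}.
\]
Processing an edge thus takes a constant number of field operations and one scan
of a palette in two bit vectors. In addition, part of a bit vector is cleared at
the end of each phase.

\begin{thebibliography}{BSVW24}

\bibitem[ASZ22]{ASZ22}
M.~Ansari, M.~Saneian, and H.~Zarrabi-Zadeh.
Simple streaming algorithms for edge coloring.
In \emph{ESA}, 2022.

\bibitem[BDH+19]{BDH19}
S.~Behnezhad, M.~Derakhshan, M.~Hajiaghayi, M.~Knittel, and H.~Saleh.
Streaming and massively parallel algorithms for edge coloring.
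In \emph{ESA}, 2019.

\bibitem[BMN92]{BMN92}
A.~Bar-Noy, R.~Motwani, and J.~Naor.
The greedy algorithm is optimal for on-line edge coloring.
\emph{Information Processing Letters}, 44(5):251--253, 1992.

\bibitem[BSVW24]{BSVW24}
J.~Blikstad, O.~Svensson, R.~Vintan, and D.~Wajc.
Online edge coloring is (nearly) as easy as offline.
In \emph{STOC}, 2024.

\bibitem[CCZ25]{CCZ25}
S.~Chechik, H.~Chen, and T.~Zhang.
Improved streaming edge coloring.
In \emph{ICALP}, 2025. arXiv:2504.16470.

\bibitem[CL21]{CL21}
M.~Charikar and P.~Liu.
Improved algorithms for edge colouring in the W-streaming model.
In \emph{SOSA}, 2021. arXiv:2010.14560.

\bibitem[CMZ24]{CMZ24}
S.~Chechik, D.~Mukhtar, and T.~Zhang.
Streaming edge coloring with subquadratic palette size.
In \emph{ICALP}, 2024. arXiv:2305.07090.

\bibitem[CW79]{CW79}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{Journal of Computer and System Sciences}, 18(2):143--154, 1979.

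\bibitem[GS24]{GS24}
P.~Ghosh and M.~Stoeckl.
Low-memory algorithms for online edge coloring.
In \emph{ICALP}, 2024. Our comparisons refer to the full version,
\emph{Low-memory algorithms for online and W-streaming edge coloring},
arXiv:2304.12285, 2023.

\bibitem[Mor13]{Mor13}
B.~Morris.
Improved mixing time bounds for the Thorp shuffle.
\emph{Combinatorics, Probability and Computing}, 22(1):118--132, 2013.

\bibitem[SB24]{SB24}
M.~Saneian and S.~Behnezhad.
Streaming edge coloring with asymptotically optimal colors.
In \emph{ICALP}, 2024. arXiv:2305.01714.

\bibitem[Viz64]{Viz64}
V.~G. Vizing.
On an estimate of the chromatic class of a $p$-graph.
\emph{Diskret. Analiz}, 3:25--30, 1964.

\end{thebibliography}

\end{document}
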